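\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\frakL}{{\mathfrak L}}
\newcommand{\demph}[1]{{\sl #1}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\title{Generalized Wronski maps with base points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 We study linear projections of the Grassmannian of $m$-planes in $\CC^n$ whose center may meet the
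 Grassmannian.
 If the intersection has dimension less than $n-4$, then a non-trivial automorphism preserving the fibers is
 a Lagrangian involution.
 This bound is attained for $m=2$ and is asymptotically optimal for each $m$.
 If the intersection has less than a fixed fraction of the dimension of the Grassmannian, then every birational
 map preserving the fibers is an automorphism, and every projection of degree two comes from a Lagrangian
 involution.
 With no condition on the center, every dominant rational map from a projective space is stably birational to
 such a projection, for each $m\geq3$.
\end{abstract}

\maketitle

\section*{Introduction}

A generalized Wronski map is the restriction to a Grassmannian of a linear projection of Pl\"ucker space.
The Wronskian of solutions to a linear differential equation and the pole placement map of a linear system are
the basic examples.
The center of the projection meets the Grassmannian in the base locus $B$ of the map.
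In these examples, $B$ is where the Wronskian or the closed loop characteristic polynomial vanishes
identically.
We ask how large $B$ must be before the map can acquire new symmetries.
Throughout, the Grassmannian consists of $m$-planes in a complex vector space of dimension $n$, and
$N=m(n{-}m)$ is its dimension.
Setting aside projective spaces and using duality, we assume that $2\leq m\leq n/2$.

Huang, Sottile, and Zelenko treated the case when $B$ is empty.
They proved that a non-trivial automorphism of finite order which preserves the fibers is the Lagrangian
involution of a symplectic form, so that $n=2m$~\cite[Thm.~1.6]{HSZ}.
They deduced that all projections of degree two arise in this way~\cite[Cor.~1.8]{HSZ}, and they asked what
happens for generically finite projections when $B$ is not empty.
With Petroulakis, they later studied projections of $\Gr_3\CC^6$ from centers of dimension at most
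five~\cite{HPSZ}.

We show that their theorem holds whenever $\dim B<n-4$, and for automorphisms of any order.
It fails for $\dim B=n-4$ when $m=2$ and $n$ is even.
For each $m\geq3$ and large $n$, it fails for a generically finite projection with
$\dim B\leq n+3m\sqrt{n}$.

In the presence of base points, a symmetry of the fibers need only be birational.
We show that it is nevertheless an automorphism if $\dim B\leq N/50-1$, whatever the scheme structure of $B$.
The classification of projections of degree two extends to this range.
The order of magnitude is correct, as there are counterexamples with $\dim B\leq N/2$.
The bound $n-4$ also holds for birational maps when $m\geq6$ and $n\geq125$, or when $m\geq 3$ and $B$ is
smooth.

When the center is unrestricted, the answer to the question of~\cite{HSZ} is that anything can happen.
For each $m\geq3$, every dominant rational map from a projective space becomes birationally equivalent to a
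generalized Wronski map after taking its product with an identity map.
In particular, all degrees and all finite Galois groups occur.

Our bounds for birational maps fall short of being exact.
We do not know the best constant in place of $1/50$, nor whether the bound $n-4$ holds for all $m\geq3$.
It does not hold for $m=2$.

Section~\ref{S:aut} contains the main result on automorphisms, Theorem~\ref{Th:aut}, and examples showing its
sharpness.
Section~\ref{S:bir} treats birational maps.
It follows the Noether--Fano method~\cite{IM}, in the form where log canonical thresholds are bounded through
multiplicities~\cite{dFEM}, and it relies on an inequality of Demailly and Pham~\cite{DP}.
Section~\ref{S:univ} treats arbitrary centers by adapting the reduction of degree that Yagzhev~\cite{Ya} and
Bass, Connell, and Wright~\cite{BCW} introduced for the Jacobian conjecture.

\section{Base loci and automorphisms}\label{S:aut}

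\subsection{Projections with base points}\label{SS:setup}

Let $V\simeq\CC^n$ and write $X:=\Gr_mV\subset\PP(\wedge^mV)$.
A proper linear subspace $Z\subset\wedge^mV$ gives a rational map, the \demph{generalized Wronski map}
\[
   \pi_Z\ \colon\ X\ \dashrightarrow\ \PP((\wedge^mV)/Z)\,.
\]
It is defined by the linear forms in $U:=Z^\perp\subset\wedge^mV^*$.
Its \demph{base locus} is the scheme $B:=X\cap\PP(Z)$, and we set $\dim\emptyset=-1$.
When $\pi_Z$ is generically finite, its \demph{degree} is its degree over its image.
A birational map $\varphi\colon X\dashrightarrow X$ \demph{preserves the fibers} if $\pi_Z\circ\varphi=\pi_Z$.

Every point of $X$ is the origin of a standard affine chart $\Mat:=\Mat_{m\times(n-m)}\CC$.
In such a chart, linear forms on Pl\"ucker space are the linear combinations of minors of sizes
$0,1,\dotsc,m$.

By Chow's Theorem~\cite{Chow}, an automorphism of $X$ is either \demph{inner}, that is, induced by an element
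of $\GL(V)$, or else $n=2m$ and it sends $H$ to its annihilator under a nondegenerate bilinear form.
In both cases it lifts to a linear automorphism of $\wedge^mV$.
An alternating form gives a \demph{Lagrangian involution} $\frakL$.
As in~\cite{HSZ}, we lift $\frakL$ to the involution of $\wedge^mV$ that fixes the Pl\"ucker vectors of
Lagrangian subspaces.

\begin{lemma}\label{L:scalar}
 Suppose that $\dim B\leq N-2$ and that $\widetilde\varphi\in\GL(\wedge^mV)$ lifts an automorphism of $X$
 preserving the fibers.
 Then there is a scalar $c$ with $u\circ\widetilde\varphi=cu$ for all $u\in U$.
 Equivalently, $Z$ contains the image of $\widetilde\varphi-c$.
\end{lemma}

\begin{proof}
 The rational function $(u\circ\widetilde\varphi)/u$ on $X$ is the same for all nonzero $u\in U$.
 It is therefore regular off $B$, which has codimension at least two, and so it is constant.
\end{proof}

\subsection{Automorphisms preserving the fibers}

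\begin{theorem}\label{Th:aut}
 Suppose that $\dim B<n-4$.
 If an automorphism $\varphi\neq{\rm id}$ of $X$ preserves the fibers of $\pi_Z$, then $n=2m$, the map
 $\varphi$ is the Lagrangian involution $\frakL$ of a symplectic form on $V$, and $Z$ contains the
 $(-1)$-eigenspace of $\frakL$.
\end{theorem}

Two lemmas produce large families of base points for inner automorphisms.

\begin{lemma}\label{L:semisimple}
 Let $\psi\in\GL(V)$ be semisimple and not scalar, and let $c$ be an eigenvalue of $\psi$ on $\wedge^mV$.
 If $Z$ contains the eigenspaces for all other eigenvalues, then $\dim B\geq n-4$.
\end{lemma}

\begin{proof}
 Let $S$ be the set of eigenvalues of $\psi$ on $V$ and let $V_a$ be the eigenspace for $a\in S$.
 Write $\dim V_a=r_a+s_a$ with nonnegative integers such that $\sum r_a=m$ and $\prod a^{r_a}=c$.
 Call a partition $S=P\sqcup Q$ into nonempty sets \demph{admissible} if $r_a\geq1$ on $P$ and
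 $s_a\geq1$ on $Q$.
 One exists, as $|S|\geq2$ and the nonempty sets $\{a\mid r_a\geq1\}$ and $\{a\mid s_a\geq1\}$ cover $S$.
 An admissible partition gives a decomposition $V=V_P\oplus V_Q$.

 Let the subspaces $H_a\in\Gr_{r_a}V_a$ vary freely.
 Let $\Sigma_P$ be the set of all hyperplanes $H'$ in the spaces $\bigoplus_{a\in P}H_a$.
 Let $\Sigma_Q$ be the set of all $H''\subset V_Q$ that contain some $\bigoplus_{a\in Q}H_a$ as a hyperplane.
 The Pl\"ucker vector of $H'\oplus H''$ is a sum of eigenvectors with eigenvalues $ca'/a\neq c$, where
 $a\in P$ and $a'\in Q$.
 Thus $H'\oplus H''\in B$, and
 \begin{equation}\label{Eq:PQ}
   \dim B\ \geq\ \dim\Sigma_P+\dim\Sigma_Q\,.
 \end{equation}

 If $|P|\geq2$, then a general $H'$ projects onto each $H_a$ for $a\in P$, and so it determines them.
 Hence
 \[
   \dim\Sigma_P\ =\ \sum_{a\in P}(r_as_a+r_a)-1\ \geq\ \dim V_P-1\,.
 \]
 If $P=\{a\}$, then $\Sigma_P=\Gr_{r_a-1}V_a$ has dimension $\dim V_P-1+(r_a-2)s_a$.
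 Therefore $\dim\Sigma_P\geq\dim V_P-2$, unless $P=\{a\}$ with $r_a=1$ and $s_a\geq2$.
 Dually, $\dim\Sigma_Q\geq\dim V_Q-2$, unless $Q=\{a\}$ with $s_a=1$ and $r_a\geq2$.
 By~\eqref{Eq:PQ}, we are done if some admissible partition avoids both exceptions.

 By duality, we may suppose that our partition has $P=\{a\}$ with $r_a=1$ and $s_a\geq2$.
 As $m\geq2$, some $a'\in Q$ has $r_{a'}\geq1$.
 If $Q_0:=\{a''\in S\mid r_{a''}=0\}$ is nonempty, then $(S\smallsetminus Q_0,Q_0)$ is admissible and avoids
 both exceptions.
 If $Q_0$ is empty, then $(Q,P)$ is admissible, and it avoids both exceptions unless $Q=\{a'\}$ and
 $r_{a'}=1$.
 In that last case $m=2$ and $c=aa'$.
 Then $B$ contains $\Gr_2V_a$ and $\Gr_2V_{a'}$, and the larger of these has dimension at least $n-4$.
\end{proof}

\begin{lemma}\label{L:nilpotent}
 Let $e\neq0$ be a nilpotent endomorphism of $V$, acting on $\wedge^mV$ as a derivation.
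 If $Z\supset e(\wedge^mV)$, then $\dim B\geq n-4$.
\end{lemma}

\begin{proof}
 Complete $e$ to an $\mathfrak{sl}_2$-triple with semisimple element $h$.
 In any representation, the image of $e$ contains the eigenvectors of $h$ with positive eigenvalue.
 Let $v_1,\dotsc,v_n$ be an eigenbasis of $V$ for $h$ with eigenvalues $h_1\geq\dotsb\geq h_n$, so that
 $h_1>0$ and $h_{n+1-i}=-h_i$.
 For $I=\{i_1<\dotsb<i_m\}$, the Schubert variety
 \[
   \{H\in X\mid \dim (H\cap\langle v_1,\dotsc,v_{i_j}\rangle)\geq j\ \mbox{ for all }j\}
 \]
 has dimension $\sum(i_j-j)$.
 Its linear span has a basis of eigenvectors with eigenvalues at least $h_I:=\sum_{i\in I}h_i$, so it lies in
 $B$ if $h_I>0$.

 If $m\geq3$, take $I=\{1,3,4,\dotsc,m,n{-}2\}$.
 The dimension is $n-4$, and $h_I\geq h_1$ because $h_3+h_{n-2}=0$ and $m\leq n/2$.
 If $m=2$, let $k\leq n/2$ be the multiplicity of the eigenvalue $h_1$.
 Take $I=\{k,n{-}k\}$ if $2k<n$, and $I=\{k{-}1,k\}$ if $2k=n$.
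 Then $h_I>0$, and the dimension is $n-3$ or $n-4$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Th:aut}$]
 Suppose that $\varphi$ is induced by $\psi\in\GL(V)$.
 By Lemma~\ref{L:scalar}, $U$ lies in one eigenspace of $\psi$, and hence in one eigenspace of its semisimple
 part.
 By Lemma~\ref{L:semisimple}, that semisimple part is scalar.
 We may thus assume that $\psi=\exp(e)$ with $e\neq0$ nilpotent.
 Then $Z$ contains the image of $\exp(e)-1$ on $\wedge^mV$, which is the image of $e$.
 This contradicts Lemma~\ref{L:nilpotent}.

 Thus $n=2m$ and $\varphi$ comes from a bilinear form.
 Its square is inner and preserves the fibers, so it is the identity.
 We finish as in the proof of~\cite[Thm.~1.6]{HSZ}.
 As $\varphi$ is an involution, the form is symmetric or alternating, and $Z$ contains one of the two
 eigenspaces of a lift of $\varphi$.
 For a symmetric form, each eigenspace contains the Pl\"ucker vectors of one of the two families of isotropic
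 $m$-planes.
 For an alternating form, the $(+1)$-eigenspace contains those of the Lagrangian subspaces.
 All three families have dimension at least $\binom m2\geq n-3$.
 Hence the form is alternating and $Z$ contains the $(-1)$-eigenspace.
\end{proof}

For involutions, the base locus may be much larger.

\begin{proposition}\label{P:involution}
 If $\varphi$ has order two, then the conclusion of Theorem~$\ref{Th:aut}$ holds provided that
 $\dim B<N/2-2$ and, when $n=2m$, that $\dim B<\binom m2$.
\end{proposition}

\begin{proof}
 By the last paragraph of the previous proof, we need only exclude inner involutions.
 Such an involution has eigenspaces $V_0,V_1\neq0$, with $\delta:=\dim V_0-\dim V_1\geq0$.
 Its fixed components in $X$ are $F_i:=\Gr_iV_0\times\Gr_{m-i}V_1$.
 By Lemma~\ref{L:scalar}, $B$ contains $F_i$ for all $i$ of one parity.
 When $F_i$ is nonempty,
 \begin{equation}\label{Eq:fixed}
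   \dim F_i\ =\ N/2+x(\delta-2x)\,,\qquad\mbox{where } x:=i-m/2\,.
 \end{equation}
 It suffices to find two consecutive nonempty $F_i$ with $x(\delta-2x)\geq-2$.
 If $\dim V_1\leq m/2$, take $i=m-\dim V_1$ and its successor, for which $0\leq2x\leq\delta$.
 Otherwise, take $x=0,1$ if $m$ is even.
 If $m$ is odd, take $x=\frac12,\frac32$ when $\delta\geq2$ and $x=\pm\frac12$ when $\delta\leq1$.
\end{proof}

\subsection{Sharpness of the bounds}

Let $m=2$ and $V=V_0\oplus V_1$ with summands of equal dimension, and set
$Z=\wedge^2V_0\oplus\wedge^2V_1$.
The inner involution with eigenspaces $V_0$ and $V_1$ preserves the fibers, and
$B=\Gr_2V_0\cup\Gr_2V_1$ has dimension $n-4$.
So the bound in Theorem~\ref{Th:aut} cannot be raised.

For $m\geq3$ we use a theorem of Schrijver and Seymour~\cite{SS}.
Suppose that the elements of a matroid of rank $m$ have weights in $\ZZ/p$ with $p$ prime, and let $r_a$ be
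the rank of the set of elements of weight $a$.
Their theorem states that the bases have at least $\min\{p,\ \sum_ar_a-m+1\}$ distinct total weights.

\begin{proposition}\label{P:cyclic}
 Let $m\geq3$, let $p$ be prime, and let $V=\bigoplus_{a\in\ZZ/p}V_a$.
 Suppose that the dimensions of the summands are at least $3$ and differ by at most one, and that
 $\dim V_0\geq m$.
 Let $\psi$ act on $V_a$ by $\zeta^a$, for $\zeta$ a primitive $p$th root of unity, and let $Z$ be the sum of
 its eigenspaces on $\wedge^mV$ with eigenvalue other than $1$.
 Then $\psi$ preserves the fibers, $\pi_Z$ has degree $p$, and
 \[
    \dim B\ \leq\ n+mn/p+mp\,.
 \]
 If $p=2$, then $B$ is smooth and $\dim B\leq N/2$.
\end{proposition}

\begin{proof}
 Fix an eigenbasis of $V$, and give weight $a$ to its vectors in $V_a$.
 Then $U$ is spanned by the Pl\"ucker coordinates of total weight zero.
 In the chart centered at a coordinate $m$-plane in $V_0$, these are the constant $1$ and the minors whose
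 columns have total weight zero.

 Consider the fiber through a general matrix.
 The columns of weight zero are constant on it.
 So is $v\wedge w\in\wedge^2\CC^m$, for any two columns $v,w$ of opposite nonzero weights.
 As $m\geq3$, two such products determine the line spanned by $v$.
 Any other point of the fiber is thus obtained by multiplying each column $v$ by a scalar $t_v$, with
 $t_vt_w=1$ for such pairs.
 There are at least three columns of each nonzero weight, so $t_v$ depends only on the weight of $v$.
 The minors of size three then show that $t$ is a character of $\ZZ/p$.
 Hence the fiber is an orbit of $\psi$, and it has $p$ points.

 For $H\in B$, let $H_a$ be its projection to $V_a$ and set $r_a:=\dim H_a$.
 The matroid of $H$ has no basis of weight zero, so $r:=\sum r_a\leq p+m-2$.
 Since $H\subset\bigoplus H_a$, the subspaces $H$ with given ranks $r_a$ form a set of dimension at most
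 \[
   \sum_a r_a(\dim V_a-r_a)+m(r-m)\ \leq\ rn/p+mp\ \leq\ n+mn/p+mp\,.
 \]
 If $p=2$, then $B$ is a union of components of the fixed point scheme of $\psi$.
 This is smooth, and~\eqref{Eq:fixed} with $\delta\leq1$ bounds its dimension.
\end{proof}

When $n\geq4m^2$, we may choose $p$ between $\sqrt n$ and $2\sqrt n$, which gives $\dim B\leq n+3m\sqrt n$.
Thus for each fixed $m\geq3$, Theorem~\ref{Th:aut} is asymptotically optimal even among generically finite
projections.

\section{Birational maps and projections of degree two}\label{S:bir}

\subsection{Log canonical thresholds}

We recall some facts from~\cite[Ch.~9]{Laz}.
Let $\calI$ be a nonzero ideal sheaf on a smooth variety.
Its \demph{log canonical threshold} $\lct(\calI)$ is the minimum of $(a_F+1)/\ord_F(\calI)$ over prime divisors
$F$ on any log resolution, where $a_F$ is the coefficient of $F$ in the relative canonical divisor.
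It is the minimum of the local thresholds $\lct_x(\calI)$, and it is infinite for the unit ideal.
A local threshold cannot increase on passing to a smaller ideal or on restricting to a smooth subvariety
through $x$.
The ideal of a smooth subvariety of codimension $c$ has threshold $c$.

\begin{proposition}[Demailly and Pham~\cite{DP}]\label{P:DP}
 Let $J$ be an ideal with an isolated zero at the origin of $\CC^c$.
 Let $e_j$ be the colength at the origin of the ideal generated by $j$ general linear combinations of
 generators of $J$ and $c-j$ general linear forms, so that $e_0=1$.
 Then $\lct_0(J)\geq\sum_{j=1}^c e_{j-1}/e_j$.
\end{proposition}

\subsection{Birational maps preserving the fibers}

\begin{theorem}\label{Th:bir}
 Suppose that one of the following holds.
 \begin{enumerate}
  \item[(i)] Every Zariski tangent space of $B$ has dimension at most $N-n-2$.
  \item[(ii)] $\dim B\leq N/50-1$.
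  \item[(iii)] $\dim B<n-4$, with $m\geq6$ and $n\geq125$.
 \end{enumerate}
 Then every birational map of $X$ that preserves the fibers of $\pi_Z$ is an automorphism.
\end{theorem}

The proof uses three lemmas.
Write $\calI$ for the ideal sheaf of $B$ in $X$.

\begin{lemma}\label{L:adjoint}
 If $\lct(\calI)>n+1$, then every birational map $\varphi$ preserving the fibers is an automorphism.
\end{lemma}

\begin{proof}
 Choose log resolutions $f,g\colon W\to X$ of $\calI$ with $g=\varphi\circ f$.
 Then $\pi_Z\circ f=\pi_Z\circ g$ is a morphism.
 Let $M$ be the pullback of the hyperplane class along it.
 Write $L$ for the Pl\"ucker class, so that $K_X=-nL$, and write $E$ for the divisor on $W$ defined by the
 pullback of $\calI$ along $f$.
 Then $M=f^*L-E$, and
 \[
   K_W+(n+1)M\ =\ f^*L+\bigl(K_{W/X}-(n+1)E\bigr)\,.
 \]
 The coefficients of the divisor in parentheses are integers greater than $-1$, so it is effective.
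 It is bounded above by $K_{W/X}$, so it is $f$-exceptional.
 Thus the complete linear system $|K_W+(n+1)M|$ defines the map $f$ followed by the Pl\"ucker embedding.
 The same is true with $g$ in place of $f$.
 Hence $\varphi$ is the restriction of a projective transformation.
\end{proof}

Suppose now that $B$ is nonempty and that $b$ is an integer with $\dim B\leq b$.
A hyperplane section of $X$ can have multiplicity $m$ at a point.
The next lemma shows that a small base locus forces lower multiplicities.

\begin{lemma}\label{L:mult}
 Let $x\in B$, $1\leq k\leq m$, and $1\leq j\leq k(n{-}k)-b$.
 If $Y\subset X$ is defined by general elements $u_1,\dotsc,u_j$ of $U$, then $Y$ has codimension $j$ and
 $\mult_xY\leq k^j$.
\end{lemma}

\begin{proof}
 Work in the chart $\Mat$ centered at $x$, and let $\Omega$ be the variety of matrices of rank at most $k$.
 It has dimension $k(n{-}k)$, and it is a cone, so $\mult_x\Omega=\deg\Omega$.
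 As $b\leq\dim\Omega-j$, the forms $u_1,\dotsc,u_j$ cut both $X$ and $\Omega$ properly.

 Minors of size greater than $k$ vanish on $\Omega$, so each $u_i$ agrees on $\Omega$ with a polynomial of
 degree at most $k$.
 By B\'ezout's Theorem, the effective cycle $Y\cdot\Omega$ in $\Mat$ has degree at most $k^j\deg\Omega$.
 Therefore
 \[
   \mult_xY\cdot\mult_x\Omega\ \leq\ \mult_x(Y\cdot\Omega)\ \leq\ k^j\deg\Omega\,.
 \]
 The first inequality is~\cite[Cor.~12.4]{Fu}, applied after cutting with a general linear space through $x$.
 Dividing by $\deg\Omega$ proves the lemma.
\end{proof}

\begin{lemma}\label{L:lct}
 Let $1\leq k_1<\dotsb<k_r\leq m$ be integers such that $j_i:=k_i(n-k_i)-b$ is positive, and let
 $w_1\geq\dotsb\geq w_r>0$.
 Set $j_0=w_{r+1}=0$.
 Then
 \[
   \lct(\calI)\ \geq\ \sum_{i=1}^r(j_i-j_{i-1})\,w_i(1-\log w_i)\ -\
     \sum_{i=1}^r(w_i-w_{i+1})\,j_i\log k_i\,.
 \]
\end{lemma}

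\begin{proof}
 Let $x\in B$, and restrict $\calI$ to a general linear subspace of dimension $N-b$ in the chart centered at
 $x$.
 The restricted ideal has an isolated zero at $x$.
 Its numbers $e_j$ in Proposition~\ref{P:DP} are the multiplicities of the complete intersections $Y$ of
 Lemma~\ref{L:mult}.
 Thus
 \[
   \lct_x(\calI)\ \geq\ \sum_{j=1}^{j_r}\frac{e_{j-1}}{e_j}
   \qquad\mbox{and}\qquad \log e_{j_i}\ \leq\ j_i\log k_i\,.
 \]
 For $t,w>0$ we have $t\geq w(1-\log w)+w\log t$.
 Apply this with $t=e_{j-1}/e_j$ and $w=w_i$ for $j_{i-1}<j\leq j_i$.
 The terms $w\log t$ sum to $-\sum_i(w_i-w_{i+1})\log e_{j_i}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Th:bir}$]
 By Lemma~\ref{L:adjoint}, it suffices to show that $\lct(\calI)>n+1$.
 We may assume that $B$ is nonempty.
 In case (i), $\calI$ contains $n+2$ members of a system of local coordinates at each point of $B$, so
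 $\lct(\calI)\geq n+2$.

 In case (ii), set $b=\dim B$.
 Suppose that an integer $k$ satisfies
 \begin{equation}\label{Eq:k}
    1\leq k\leq m/2\qquad\mbox{and}\qquad b\ \leq\ \beta(k):=\tfrac3{10}\,k\,(n-4-9k)\,.
 \end{equation}
 Lemma~\ref{L:lct} with $(k_1,k_2)=(k,2k)$ and $(w_1,w_2)=(\frac1k,\frac1{4k})$ gives
 \begin{align*}
   \lct(\calI)\ &\geq\ \frac{j_1}{k}+\frac{j_2-j_1}{4k}+\frac{(j_2-2j_1)\log2}{4k}\\
    &=\ \frac{5n}4-\Bigl(\frac74+\frac{\log2}2\Bigr)k-\Bigl(1-\frac{\log2}4\Bigr)\frac bk
    \ >\ \frac{5n}4-\frac{9k}4-\frac{5b}{6k}\ \geq\ n+1\,.
 \end{align*}
 It remains to find $k$.
 As $b\geq0$, we have $N\geq50$ and so $n\geq15$.
 Let $k_0\geq1$ be an integer nearest to $(n-4)/18$.
 If $2k_0\leq m$, then $k=k_0$ satisfies~\eqref{Eq:k}, because
 \[
   \beta(k_0)\ \geq\ \frac{(n-4)^2}{120}-\frac{27}{40}\ \geq\ \frac{n^2}{200}-1\ \geq\ \frac N{50}-1\,.
 \]
 Otherwise, take $k=\lfloor m/2\rfloor\leq k_0-1$.
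 Then $k\geq m/3$ and $n-4-9k>n/2$, so $\beta(k)>mn/20>b$.

 In case (iii), apply Lemma~\ref{L:lct} with $b=n-5$, with $k_i=i$ for $1\leq i\leq6$, and with
 \[
   (w_1,\dotsc,w_6)\ =\ \bigl(1,\tfrac12,\tfrac29,\tfrac9{64},\tfrac{64}{625},\tfrac{625}{7776}\bigr)\,.
 \]
 Here $j_i=(i-1)n-i^2+5$, so the lower bound is an affine function of $n$.
 Its slope is $w_2+\dotsb+w_6=1.0456\ldots$ and its constant term is $-4.449\ldots$\,.
 Hence $\lct(\calI)>1.045\,n-4.5>n+1$ for $n\geq125$.
\end{proof}

\begin{corollary}\label{C:bir}
 Theorem~$\ref{Th:aut}$ holds for all birational maps $\varphi\neq{\rm id}$ if $m\geq6$ and $n\geq125$, and
 also if $m\geq3$ and $B$ is smooth.
\end{corollary}

\begin{proof}
 Use (iii) or (i), noting that $n-5\leq N-n-2$ when $m\geq3$.
\end{proof}

\begin{corollary}\label{C:two}
 Let $\pi_Z$ be generically finite of degree two, and suppose that one of the following holds.
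 \begin{enumerate}
  \item[(a)] $\dim B\leq N/50-1$.
  \item[(b)] $B$ is smooth and $\dim B<N/2-3$, and $\dim B<\binom m2$ if $n=2m$.
 \end{enumerate}
 Then $n=2m$, the two points of a general fiber are exchanged by a Lagrangian involution $\frakL$, and $Z$
 contains the $(-1)$-eigenspace of $\frakL$.
\end{corollary}

\begin{proof}
 Exchanging the two points is a birational involution.
 It is an automorphism by Theorem~\ref{Th:bir}, since (a) is (ii), and (b) implies (i) as $N\geq2n-4$.
 Now apply Proposition~\ref{P:involution}.
\end{proof}

\subsection{Projections onto cones}

For $m\geq3$, Proposition~\ref{P:cyclic} with $p=2$ gives a projection of degree two that does not come from a
Lagrangian involution, with $B$ smooth and $\dim B\leq N/2$.
We now give examples with $m=2$.

Let $K\subset V$ have dimension $k$, where $2\leq k\leq n-3$.
Let $U$ be spanned by $\wedge^2(V/K)^*$ and $2k$ general linear forms.
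The forms in $\wedge^2(V/K)^*$ define the determinantal variety of planes meeting $K$.
This has dimension $n+k-3$ and is smooth away from $\Gr_2K$, which has dimension $2k-4$.
By Bertini's Theorem, $B$ is smooth of dimension $n-k-3$.
The closure of a general fiber of $X\dashrightarrow\Gr_2(V/K)$ is a copy of $\Gr_2\CC^{k+2}$, which $\pi_Z$ maps
onto a linear space $\PP^{2k}$ without base points.
Thus the closure of the image of $\pi_Z$ is a cone over $\Gr_2(V/K)$, and $\pi_Z$ has degree
$\deg\Gr_2\CC^{k+2}=\frac1{k+1}\binom{2k}k$.

For $k=2$ the degree is two and $\dim B=n-5=N-n-1=N/2-3$.
By Theorem~\ref{Th:aut}, the covering involution is not an automorphism.
So the bounds in Theorem~\ref{Th:bir}(i) and Corollary~\ref{C:two}(b) are sharp for $m=2$.
For $k=n-4\geq3$ the base locus is only a curve, the image is a quadric, and the degree is at least five,
yet no non-trivial automorphism preserves the fibers.

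\section{Projections with arbitrary center}\label{S:univ}

\subsection{Polynomial maps and minors}

In this section we regard $U$ as a space of polynomials on the chart $\Mat$.
If $1\in U$, then $\pi_Z$ restricts to a polynomial map on $\Mat$, and $U$ generates the coordinate ring of
the closure of its image.
Up to extra variables and polynomial changes of coordinates, every polynomial map arises in this way.

\begin{theorem}\label{Th:univ}
 Let $m\geq3$ and let $A\subset\CC[x_1,\dotsc,x_k]$ be a finitely generated subalgebra.
 For all sufficiently large $n$, there are a center $Z$ with $1\in U$ and an isomorphism
 \[
    \CC[\Mat]\ \simeq\ \CC[x_1,\dotsc,x_k,t_1,\dotsc,t_{N-k}]
 \]
 that carries the algebra generated by $U$ onto $A[t_1,\dotsc,t_{N-k}]$.
\end{theorem}

\begin{proof}
 Given a subalgebra $A$ of a polynomial ring $R$ and an element $g\in R$, we may
 \demph{adjoin a variable $y$ with generator $y-g$}.
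 This replaces $A\subset R$ by $A[y-g]\subset R[y]$, which is isomorphic to $A[t]\subset R[t]$.
 We may also add to any generator a polynomial in the other generators.
 It suffices to use these operations to make all generators into linear combinations of minors of a matrix
 whose entries are the variables.

 We first lower the degrees, as in~\cite{BCW,Ya}.
 Suppose that a generator has a term $gh$ with $\deg g,\deg h\geq2$.
 Adjoin $y$ and $z$ with generators $y-g$ and $z-h$, and replace that term by
 \[
    gh-(y-g)(z-h)\ =\ yh+zg-yz\,.
 \]
 All new terms have degree less than $\deg gh$.
 After finitely many steps, all generators have degree at most three.

 We next color the variables.
 Rename each variable $x$ as $x^{(1)}$, and adjoin $x^{(2)}$ and $x^{(3)}$ with generators $x^{(i)}-x^{(1)}$.
 Give $x^{(i)}$ the color $i$.
 Call a monomial \demph{rainbow} if its factors have distinct colors.
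 Each cubic monomial that occurs can be written as
 \[
   x^{(1)}y^{(1)}z^{(1)}\ =\ x^{(1)}y^{(2)}z^{(3)}+(y^{(1)}{-}y^{(2)})\,x^{(1)}z^{(1)}
        +(z^{(1)}{-}z^{(3)})\,x^{(1)}y^{(2)}\,.
 \]
 The last two summands have the form $dq$, where $q$ is quadratic and $-d$ is a linear generator involving
 two colors.
 For each, adjoin a variable $w$ of the third color with generator $w-q$, and replace $dq$ by
 $dq+d(w-q)=dw$.
 The only monomials that are still not rainbow have the form $x^{(i)}y^{(i)}$.
 With $\{i,j,l\}=\{1,2,3\}$, replace such a monomial by
 \[
   x^{(i)}y^{(i)}-(x^{(i)}{-}x^{(j)})(y^{(i)}{-}y^{(l)})\ =\ x^{(i)}y^{(l)}+x^{(j)}y^{(i)}-x^{(j)}y^{(l)}\,.
 \]
 Now every monomial in every generator is rainbow.

 Form a matrix with three rows in which each variable has its own column and lies in the row given by its
 color.
 Fill the other positions with new variables $y$, each adjoined with generator $y$, and call these entries
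 \demph{free}.
 After ordering its columns, a rainbow monomial $x_1x_2x_3$ is the product of the diagonal entries of a
 $3\times3$ submatrix whose other entries $y_{ij}$ are free.
 If $\Delta$ is the determinant of this submatrix, then
 \[
   x_1x_2x_3\ =\ \Delta+x_1y_{23}y_{32}+x_2y_{13}y_{31}+x_3y_{12}y_{21}
      -y_{12}y_{23}y_{31}-y_{13}y_{21}y_{32}\,.
 \]
 The last two terms are products of generators and may be dropped.
 For each term $x_iy_{jl}y_{lj}$, adjoin $w$ with generator $w-x_iy_{jl}$, and replace the term by $wy_{lj}$.
 Place $w$ in row $i$ of a new column whose other entries are free.

 Every quadratic monomial that now occurs is the product of two opposite corners of a $2\times2$ submatrix
 whose other two corners are free.
 Subtracting the product of the free corners turns it into a minor, up to sign.
 Finally, enlarge the matrix to size $m\times(n{-}m)$ with free entries, and let $U$ be spanned by $1$ and the
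 generators.
\end{proof}

\subsection{Rational maps}

\begin{corollary}\label{C:univ}
 Let $m\geq3$ and let $g\colon\PP^k\dashrightarrow T$ be a dominant rational map.
 For all sufficiently large $n$, some generalized Wronski map from $\Gr_m\CC^n$ to its image is birationally
 equivalent to
 \[
    g\times{\rm id}\ \colon\ \PP^k\times\PP^{N-k}\ \dashrightarrow\ T\times\PP^{N-k}\,.
 \]
\end{corollary}

\begin{proof}
 Write $\CC(T)=\CC(g_1/g_0,\dotsc,g_l/g_0)$ with $g_i\in\CC[x_1,\dotsc,x_k]$.
 Apply Theorem~\ref{Th:univ} to $\CC[x_0g_0,\dotsc,x_0g_l]\subset\CC[x_0,\dotsc,x_k]$.
 With $t_0:=x_0g_0$, the fraction fields of these two rings are
 $\CC(T)(t_0)\subset\CC(x_1,\dotsc,x_k)(t_0)$.
\end{proof}

Taking $g$ to be the quotient by a faithful linear action shows that every finite group is the Galois group of
a generically finite Galois projection of some $\Gr_3\CC^n$.
Taking $T$ to be the unirational threefold of Artin and Mumford~\cite{AM} gives a generically finite projection
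whose image is not stably rational.

\begin{remark}
 The hypothesis $m\geq3$ is necessary.
 Let $m=2$, let $\pi_Z$ be generically finite, and let $\varphi\neq{\rm id}$ be a birational map preserving the
 fibers.
 For general $H$, choose Pl\"ucker vectors of $H$ and $\varphi(H)$ whose difference $z$ lies in $Z$.
 Then $H\cap\varphi(H)=0$, for otherwise $\pi_Z$ would contract a line of $X$ through $H$.
 The reflection in $z$ of the quadric $\Gr_2(H\oplus\varphi(H))$ preserves $\pi_Z$ and exchanges $H$ with
 $\varphi(H)$.
 As $\pi_Z$ is injective near $\varphi(H)$, this reflection agrees with $\varphi$ on the quadric near $H$, and
 hence wherever $\varphi$ is defined on it.
 Thus $\varphi$ is an involution, and Corollary~\ref{C:univ} fails for $m=2$ and $g(t)=t^3$.
\end{remark}

\end{document}
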